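\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\dla}{\,\mathrm{d}\lambda}

\begin{document}

\title[Banach spaces determined by heights]{The Banach space determined by a height\\
on a field of finite transcendence degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

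\begin{abstract}
Allcock and Vaaler identified the completion of $\oQ^{\times}$ modulo torsion, for
the Weil height, with the hyperplane of functions of integral zero in an $L^1$-space.
We determine exactly when their theorem holds for a product formula on an
algebraically closed field of finite transcendence degree, in any characteristic. It
holds if and only if the height dominates no height other than its own multiples, and
in all other cases the completion has infinite co-dimension. We also give an
elementary criterion, which in the presence of archimedean places is valid for fields
that are not algebraically closed. For the height attached to a nef polarization
$H_1,\dots,H_d$, the criterion is that $H_1\cdots H_d\cdot H_i=0$ for every $i$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a field, let $(Y,\B,\lambda)$ be a measure space, and for each $y$ in $Y$
let $\|\ \|_y$ be an absolute value on $N$. We call these data a {\it product formula}
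on $N$ if, for each $\alpha$ in $N^{\times}$, the function
$f_{\alpha}(y)=\log\|\alpha\|_y$ belongs to
\[
\X=\Big\{F\in L^1(Y,\B,\lambda):\int_Y F\dla=0\Big\}.
\]
This is a proper adelic curve in the sense of Chen and Moriwaki \cite{CM}; see also
\cite{Gu} and \cite{BDHS}. For a nonzero vector $\ba=(\alpha_0,\dots,\alpha_r)$ with
coordinates in $N$ we put
\[
f_{\ba}(y)=\max_i\log\|\alpha_i\|_y\quad\text{and}\quad h(\ba)=\int_Y f_{\ba}\dla .
\]
The {\it height} $h(\alpha)$ of an element of $N$ is that of the vector $(1,\alpha)$.
Thus $2h(\alpha)=\|f_{\alpha}\|_1$ for $\alpha\neq0$.

Let $\F\subseteq\X$ be the $\Q$-vector space spanned by the functions $f_{\alpha}$,
and let $\E$ be its closure. If $N$ is algebraically closed, then
$\alpha\mapsto f_{\alpha}$ is an isometry from the group
\[
\G=N^{\times}/\{\alpha\in N^{\times}:h(\alpha)=0\},
\]
normed by $2h$, onto $\F$. So $\E$ is the completion of $\G$.

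The main theorem of Allcock and Vaaler \cite{AV} states that $\E=\X$ for the Weil
height on $N=\oQ$. Fili and Miner \cite{FM} proved a version for the $S$-units of
$\oQ$. The measure $\lambda$ is constructed in \cite{AV} for every field with a proper
set of absolute values, but both density theorems depend on the $S$-unit theorem and
are confined to algebraic numbers. Here we decide whether $\E=\X$ for every product
formula on an algebraically closed field of finite transcendence degree.

To prevent a place from being listed twice, we assume that each set of finite measure
agrees, up to a null set, with a member of the $\sigma$-ring generated by the sets
$\{y:\|\alpha\|_y>1\}$. This holds for the spaces of \cite{AV} by weak approximation,
and for those attached to polarizations below, once complex conjugate points are
identified. We distinguish two cases.
\begin{itemize}
\item In the {\it arithmetic case} $h(2)>0$. We put $t=2$ and $K=\Q$.
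\item In the {\it geometric case} all the absolute values are trivial on a subfield
$k$, and $h(t)>0$ for some $t$ in $N$. We put $K=k(t)$.
\end{itemize}
After a null set is discarded, every product formula with $h\neq0$ falls under one of
these cases, with $k$ the prime field. We assume that $N/K$ has finite transcendence
degree $d\ge0$, and we fix a transcendence basis $x_1,\dots,x_d$. The measure is not
required to be Galois invariant.

\begin{theorem}\label{thm1}
If $N$ is algebraically closed, then the following are equivalent.
\begin{itemize}
\item[(i)] $\F$ is dense in $\X$.
\item[(ii)] The closure of $\F$ has finite co-dimension in $\X$.
\item[(iii)] Let $h'$ be the height of any product formula on $N$, with absolute
values trivial on $k$ in the geometric case. If $h'\le Ch$ on $N$ for some constant
$C$, then $h'$ is a constant multiple of $h$.
\item[(iv)] For each $j=1,\dots,d$ and each $\epsilon>0$ there exist an integer
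$m\ge1$ and a vector $\ba=(\alpha_0,\dots,\alpha_r)$ such that
\[
h(\ba)\le\epsilon m\quad\text{and}\quad
\{1,x_j^m\}\subseteq K\alpha_0+\dots+K\alpha_r .
\]
\end{itemize}
\end{theorem}

If $d=0$ then (iv) is empty, and we recover the theorem of \cite{AV} together with its
analogue for $\overline{k(t)}$. Condition (iv) also holds whenever
$h(x_1)=\dots=h(x_d)=0$. Hence $\E=\X$ for the height on
$\overline{\Q(x_1,\dots,x_d)}$ defined by the Mahler measure in $d$ variables.

In the arithmetic case we can dispense with algebraic closure.

\begin{theorem}\label{thm2}
In the arithmetic case, conditions {\rm (i)}, {\rm (ii)} and {\rm (iv)} are equivalent
for every field $N$ of finite transcendence degree over $\Q$.
\end{theorem}

The standard examples come from polarizations. Let $X$ be a normal projective variety
of dimension $d+1$ over $k$, or a normal projective arithmetic variety of dimension
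$d+1$, and let $N$ be algebraic over its function field. Let $H_1,\dots,H_d$ be nef
$\R$-divisors, respectively nef $C^{\infty}$ hermitian line bundles, on $X$. They
determine a product formula on $N$ for which $h(\ba)$ is the normalized intersection
number of $H_1,\dots,H_d$ with the pullback of $\mathcal O(1)$ by $\ba$ (see \cite{Mo}
and \cite[Chapter 3]{CM}). As always, we suppose that $h(t)>0$.

\begin{theorem}\label{thm3}
Let $h$ be the height attached to $H_1,\dots,H_d$, and in the geometric case let $N$
be algebraically closed. If
\begin{equation}\label{pol}
H_1\cdots H_d\cdot H_i=0\quad\text{for } i=1,\dots,d,
\end{equation}
then $\F$ is dense in $\X$. Otherwise its closure has infinite co-dimension.
\end{theorem}

In the arithmetic case with all $H_i$ equal, (\ref{pol}) is the condition that occurs
in Moriwaki's equidistribution theorem \cite{Mo}. In section 6 we show that both
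alternatives occur among the fields with a proper set of absolute values considered in
\cite{AV}. We also show that in the geometric case neither algebraic closure nor the
finiteness of $d$ can be omitted from Theorem \ref{thm1}.

Several ideas in the proofs come from earlier work. The duality between density in
$L^1$ and extremality of a measure goes back to Douglas \cite{Do}. Through it, the
case $d=0$ of Theorem \ref{thm1} corresponds to the known uniqueness of the product
formula on number fields and function fields of curves (see \cite{BDHS}). Representing
a linear functional by maximizing a volume is a method used by Lehmann and Xiao
\cite{LX}, and for product formulas by Ben Yaacov and Hrushovski \cite{BH} and by
Szachniewicz \cite{Sz}. Condition (iv) is an elementary counterpart of the inradius
hypothesis in the equidistribution theorem of Balla\"y and Sombra \cite{BS}, and our
use of Siu's inequality to prove its sufficiency follows \cite{Yu1} and \cite{BS}. The
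principal new step is the passage from (ii) to (iv). It is carried out by an algebraic
argument in section 4, and by an analytic one in section 5.

\section{Preliminary Lemmas}

Let $\V$ be the set of all absolute values on $N$, trivial on $k$ in the geometric
case. We regard $f_{\alpha}$, $f_{\ba}$ and $f_{\alpha}^+=f_{(1,\alpha)}$ as functions
on $\V$. Let $\PP$ be the set of functions $m^{-1}f_{\ba}$, with $m$ a positive
integer. It is closed under sums, maxima and multiplication by positive rationals, so
$\D=\PP-\PP$ is a vector lattice over $\Q$. We write $D\succeq D'$ if
$D-D'\ge m^{-1}f_{\alpha}$ on $\V$ for some $m$ and some $\alpha$ in $N^{\times}$.
Each $P$ in $\PP$ satisfies $P\succeq0$, and the functional
\[
I(D)=\int_Y D\dla
\]
is nonnegative when $D\succeq0$. We single out three elements of $\PP$:
\[
E=f_t^+,\qquad A=E+f_{x_1}^++\dots+f_{x_d}^+,\qquad e=f_2^+ .
\]
The function $e$ accounts for archimedean errors, and it is zero in the geometric
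case.

\begin{lemma}\label{lem1}
The image of $\D$ is dense in $L^1(Y,\B,\lambda)$.
\end{lemma}

\begin{proof}
Its closure $\mathcal L$ is a real vector lattice. The measurable sets $S$ with
$1_S\mathcal L\subseteq\mathcal L$ form a $\sigma$-algebra. This contains
$S_{\alpha}=\{f_{\alpha}>0\}$, because $\min(F,jf_{\alpha}^+)\to1_{S_{\alpha}}F$ as
$j\to\infty$ when $F\ge0$. Hence it contains every set $S$ of finite measure. The
functions $1_Sf_{\alpha}^+$ span a dense subspace of $L^1(S_{\alpha})$, so
$L^1(S_{\alpha})\subseteq\mathcal L$. Finally, each set of finite measure is covered,
up to a null set, by countably many $S_{\alpha}$.
\end{proof}

\begin{lemma}\label{lem2}
Let $N$ be algebraically closed, let $P=m^{-1}f_{\ba}$ with
$\ba=(\alpha_0,\dots,\alpha_r)$, and let $\epsilon>0$. Then there exist $\alpha\neq0$
and $\beta_1,\dots,\beta_r$ in $N$ such that
\[
\bigl|P-f_{\alpha}-f_{\beta_1}^+-\dots-f_{\beta_r}^+\bigr|\le\epsilon e .
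\]
\end{lemma}

\begin{proof}
We may assume that $\alpha_r=1$. Let $\gamma_1,\dots,\gamma_r$ be the roots of
$\sum\alpha_i^lT^i$. Gauss's lemma and its archimedean analogue give
$|lf_{\ba}-\sum f_{\gamma_i}^+|\le re$. Take $l$ large and
$\beta_i=\gamma_i^{1/lm}$.
\end{proof}

Next we recall what we need from intersection theory. Put $n=d+1$. A {\it model} is a
normal integral projective scheme $X$ over $k$, respectively over $\Z$ with smooth
generic fibre, whose function field $L$ lies between $K(x_1,\dots,x_d)$ and $N$, and
on which $t,x_1,\dots,x_d$ define morphisms to $\bP^1$. It has dimension $n$, and its
generic fibre $X_K$ has dimension $d$. A {\it divisor} is a $\Q$-Cartier divisor on a
model. In the arithmetic case it carries a conjugation invariant Green function, equal
locally to $-\log|\text{equation}|$ plus a continuous function. We identify a divisor
with its pullbacks.

A divisor defines a function on $\V$. At a non-archimedean absolute value we take
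$-\log\|\ \|$ of a local equation at the center. At the absolute value
$|\iota(\cdot)|^{\kappa}$, where $\iota:N\to\C$ is an embedding, we take $\kappa$
times the Green function at $\iota$. A divisor is effective exactly when this function
is nonnegative, so the function determines the divisor. In this way $f_{\ba}$ is a nef
divisor, belonging to the pullback of $\mathcal O(1)$ with the metric of the Weil
height. (An arithmetic divisor is nef if it is relatively nef, its curvature is
semipositive, and all algebraic points have nonnegative height.)

For differences of nef divisors we write $D_1\cdots D_n$ for the intersection number
divided by $[L:K(x_1,\dots,x_d)]$. It is symmetric, multilinear and independent of the
model. It is nonnegative if $D_2,\dots,D_n$ are nef and $D_1$ is nef or
$D_1\succeq0$ (see \cite[section 2]{Ik} and \cite[section 4.1]{YZ2}). We have
$A^n\ge E\cdot f_{x_1}^+\cdots f_{x_d}^+>0$. If $n\ge2$ we also have
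\begin{equation}\label{pencil}
f_{\alpha}^+\cdot f_{\alpha}^+\cdot D_3\cdots D_n=0 .
\end{equation}
Indeed, one factor can be replaced by $f_{1/\alpha}^+=f_{\alpha}^+-f_{\alpha}$. The
two underlying divisors are then disjoint, and the Green function of each vanishes on
the other divisor and on the set $|\alpha|=1$, which supports both curvatures.

Siu's inequality, due to Yuan \cite{Yu1} in the arithmetic case (see
\cite[Theorem 5.2.2]{YZ2} for both cases), states that for nef $P$ and $Q$
\begin{equation}\label{siu}
\vol(P-Q)\ge P^n-nP^{n-1}Q .
\end{equation}
In particular $P\succeq Q$ if the right hand side is positive. Thus for nef $Q$ and
rational $c$,
\begin{equation}\label{dom}
Q\preceq cA\quad\text{whenever}\quad c>nA^{n-1}Q/A^n .
\end{equation}

Let $H,H_3,\dots,H_n$ be nef and put $\langle D,D'\rangle=DD'H_3\cdots H_n$. The Hodge
index theorem (see \cite[section 1.6]{La}, and \cite{YZ1} or \cite[Theorem 2.7]{Ik})
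states that the form
\begin{equation}\label{hodge}
\langle D,H\rangle\langle D',H\rangle-\langle D,D'\rangle\langle H,H\rangle
\end{equation}
is positive semidefinite. The bigness hypotheses in the references are removed by
adding a small ample divisor and passing to the limit. Cauchy's inequality for
(\ref{hodge}) gives, for nef $P$ and $Q$,
\begin{equation}\label{rev}
\langle P,Q\rangle\langle H,H\rangle\le2\langle P,H\rangle\langle Q,H\rangle .
\end{equation}

An arithmetic divisor is {\it ample} if the underlying divisor is ample, the metric is
smooth with positive curvature, and the sections of all large divisible multiples are
generated by sections of norm less than $1$. By Zhang's theorem
\cite[Theorem 4.2]{Zh}, the sum of a smooth nef divisor and an ample one is ample.

\begin{lemma}\label{lem3}
Let $M$ be ample on a model $X$, let $\tau>0$ be rational, and suppose that $M-\tau A$
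is big on $X_K$. Then there exist $m\ge1$ and a vector $\ba$ with
$f_{\ba}\preceq(m/\tau)M$, whose coordinates span a $K$-vector space containing
$1,x_1^m,\dots,x_d^m$.
\end{lemma}

\begin{proof}
For $m$ large and divisible, $(m/\tau)M-mA$ has a nonzero section $\beta\in L$ on
$X_K$. Then $\beta$ and the $\beta x_j^m$ belong to $H^0(X_K,(m/\tau)M)$. By ampleness
this space is spanned over $K$ by elements $\alpha_i$ with
$f_{\alpha_i}\le(m/\tau)M$. Take $\ba=(\alpha_i/\beta)$.
\end{proof}

\section{Admissible forms}

In this section $N$ need not be algebraically closed. We call a symmetric
$\Q$-bilinear form $\Omega:\D\times\D\to\R$ {\it admissible} if
\begin{itemize}
\item[(a)] $\Omega(P,D)\ge0$ whenever $P\in\PP$ and $D\succeq0$,
\item[(b)] $\Omega(f_{\alpha}^+,f_{\alpha}^+)=0$ for all $\alpha$ in $N$,
\item[(c)] there is a constant $\Lambda\ge0$ with $\Omega(P,Q)\le\Lambda I(P)I(Q)$
for all $P,Q$ in $\PP$.
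\end{itemize}
Note that (a) implies $\Omega(D,f_{\alpha})=0$. Nonzero admissible forms will turn out
to be the only obstruction to density.

\begin{lemma}\label{lem4}
If {\rm (iv)} holds, then every admissible form is zero.
\end{lemma}

\begin{proof}
Let $m$ and $\ba$ be as in (iv). Clearing denominators, we find $b\neq0$ such that $b$
and $bx_j^m$ are combinations of the $\alpha_i$ with coefficients in $\Z$,
respectively $k[t]$. Therefore
\[
mf_{x_j}^+\preceq f_{\ba}+cE
\]
for some integer $c$. If $P\in\PP$ satisfies $\Omega(E,P)=0$, it follows that
$\Omega(f_{x_j}^+,P)\le\epsilon\Lambda I(P)$ for all $j$ and $\epsilon$, and so
$\Omega(A,P)=0$. By (b) this applies to $P=E$, and then it applies to $P=A$. Thus
$\Omega(A,A)=0$, and $\Omega=0$ by (a) and (\ref{dom}).
\end{proof}

We will use the following remark twice. Let $J,J':\D\to\R$ be $\Q$-linear, let
$J(E)>0$, and suppose that $J(D)\ge0$ implies $J'(D)\ge0$. Then $J'$ is a constant
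multiple of $J$. To see this, apply the hypothesis to $D-cE$ and $c'E-D$, for rational
$c<J(D)/J(E)<c'$.

\begin{lemma}\label{lem5}
Suppose that every admissible form is zero. If $D\in\D$, $I(D)\ge0$ and $\epsilon>0$,
then there exists $R$ in $\PP$ such that $I(R)\le\epsilon$ and $D+R\ge0$ on $\V$.
\end{lemma}

\begin{proof}
For each positive integer $l$ put
\begin{equation}\label{max}
I_l(D)=I(D)+l^{-1}A^{n-1}D,\qquad V_l=\sup\{M^n:M\in\PP,\ I_l(M)\le1\}.
\end{equation}
Then $V_l>0$, and $V_l<\infty$ by (\ref{dom}). Choose $M_l$ in $\PP$ with
$I_l(M_l)\le1$ and $M_l^n\ge V_l/2$. If $1\le j\le n$ and $P_1,\dots,P_j$ in $\PP$
satisfy $I_l(P_i)\le1$, then
\[
M_l^{n-j}P_1\cdots P_j\le(M_l+P_1+\dots+P_j)^n\le(n+1)^nV_l .
\]
By homogeneity we get, for all $P_1,\dots,P_j$ in $\PP$,
\[
0\le M_l^{n-j}P_1\cdots P_j/M_l^n\le2(n+1)^nI_l(P_1)\cdots I_l(P_j).
\]
So along a fixed nonprincipal ultrafilter the limits
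\[
\Omega_j(D_1,\dots,D_j)=\lim_l M_l^{n-j}D_1\cdots D_j/M_l^n
\]
define multilinear forms on $\D$. If $j\ge2$ and $P_3,\dots,P_j$ are in $\PP$, then
$\Omega_j(\cdot,\cdot,P_3,\dots,P_j)$ is admissible, by the last bound and
(\ref{pencil}). Hence $\Omega_j=0$ for all $j\ge2$.

Now let $D=P-Q$, with $P,Q$ in $\PP$, satisfy $\Omega_1(D)\ge0$. For each positive
integer $\tau$ we have
\[
\lim_l\frac{(M_l+\tau P)^n-n\tau(M_l+\tau P)^{n-1}Q}{M_l^n}=1+n\tau\Omega_1(D)>0 .
\]
By (\ref{siu}) there is an $l$ with $M_l+\tau D\succeq0$. That is, $D+R\ge0$ for an
element $R=\tau^{-1}M_l-m^{-1}f_{\alpha}$ of $\PP$, and $I(R)\le1/\tau$.

This proves the lemma with the hypothesis $\Omega_1(D)\ge0$ in place of $I(D)\ge0$. In
particular $\Omega_1(D)\ge0$ implies $I(D)\ge0$. As $I(-E)<0$, we have
$\Omega_1(E)>0$. By the remark, $I$ is a positive multiple of $\Omega_1$, and the two
hypotheses are the same.
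\end{proof}

\begin{lemma}\label{lem6}
If every admissible form is zero, then {\rm (i)} and {\rm (iv)} hold.
\end{lemma}

\begin{proof}
Let $F\in\X$ and $\epsilon>0$. By Lemma \ref{lem1}, applied to $F$ plus a small
positive multiple of $E$, there is $D$ in $\D$ with $\|F-D\|_1<\epsilon$ and
$I(D)\ge0$. Let $R$ be as in Lemma \ref{lem5}, and choose $f$ in $\F$ with $f\le R$.
Then
\[
\|D+f\|_1\le I(D+R)+I(R-f)\le3\epsilon .
\]
So $\|F+f\|_1\le4\epsilon$, which proves (i).

For (iv) we apply Lemma \ref{lem5} to $D=cE-f_{x_j}^+$, where $c$ is a large integer.
Write $R=m^{-1}f_{\ba}$, so that $h(\ba)\le\epsilon m$, and let $X$ be a model on
which $\ba$ defines a morphism. As $E$ vanishes on $X_K$, both $1$ and $x_j^{lm}$
belong to $S_l=H^0(X_K,lf_{\ba})$ for each $l\ge1$. By Serre's finiteness theorem,
$\bigoplus_{l\ge0}S_l$ is a finite module over the graded $K$-algebra generated in
degree one by the coordinates of $\ba$. Let $\beta_1,\dots,\beta_s$ be nonzero
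generators, of degrees $l_1,\dots,l_s$. For large $l$ the space $S_l$ is spanned by
the products of the $\beta_i$ with the monomials of degree $l-l_i$ in $\ba$. The
vector of these products has height
\[
lh(\ba)+I\bigl(\max_i(f_{\beta_i}-l_if_{\ba})\bigr),
\]
and this is at most $2\epsilon lm$ when $l$ is large.
\end{proof}

\section{The completion of $\G$}

Throughout this section $N$ is algebraically closed. We write $\dist(F,\F)$ for the
$L^1$-distance from $F$ to $\F$. The first lemma cuts a sum
$f_{\alpha}^++f_{\beta}^+$ into two pieces which are almost equal modulo $\F$.

\begin{lemma}\label{lem7}
Assume {\rm (ii)}. For $\alpha,\beta$ in $N^{\times}$ and $\epsilon>0$ there exist
$\alpha',\beta'$ in $N^{\times}$ such that
\[
\bigl|f_{\alpha'}^++f_{\beta'}^+-f_{\alpha}^+-f_{\beta}^+\bigr|\le\epsilon e
\quad\text{and}\quad
\dist\bigl(f_{\alpha'}^+-f_{\beta'}^+,\F\bigr)<\epsilon .
\]
\end{lemma}

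\begin{proof}
Put $W=|f_{\alpha}-f_{\beta}|$ and $G=|f_{\alpha}^+-f_{\beta}^+|$, so that $G\le W$.
Let $J$ and $l$ be positive integers, and let $\zeta_1,\dots,\zeta_J$ be roots of
unity with distinct squares. Put $u=\alpha^l$ and $v=\beta^l$, and let $u_j,v_j$ be
the roots of
\[
T^2-\zeta_j(u+v)T+uv .
\]
At each point of $\V$ the logarithms of $\max(\|u\|,\|v\|)$ and of
$\max(\|u+v\|,\|uv\|^{1/2})$ differ by at most $e$. The second quantity is unchanged
when $u,v$ are replaced by $u_j,v_j$, and so is the product $uv$. Therefore the
unordered pairs $\{f_{u_j},f_{v_j}\}$ and $\{lf_{\alpha},lf_{\beta}\}$ agree pointwise
up to an error of $2e$. Let $\chi_j=1$ where $f_{u_j}\ge f_{v_j}$, and $\chi_j=-1$
elsewhere. With absolute implied constants, we have
\begin{equation}\label{split}
f_{u_j}^++f_{v_j}^+=l(f_{\alpha}^++f_{\beta}^+)+O(e),\qquad
f_{u_j}^+-f_{v_j}^+=l\chi_jG+O(e).
\end{equation}

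We claim that the signs $\chi_j$ are almost orthogonal. Let $i\neq j$, and put
$p=u_i/v_j$ and $q=u_i/u_j$. Considering the cases $\chi_i=\chi_j$ and
$\chi_i\neq\chi_j$, we find that
\begin{equation}\label{signs}
|f_p|-|f_q|=l\chi_i\chi_jW+O(e).
\end{equation}
On the other hand,
\[
p+q=\zeta_j\frac{u_i(u+v)}{uv}\quad\text{and}\quad
pq+1=\frac{u_i^2+uv}{uv}=\zeta_i\frac{u_i(u+v)}{uv}.
\]
Hence $\zeta_j(pq+1)=\zeta_i(p+q)$, or $p(\zeta_jq-\zeta_i)=\zeta_iq-\zeta_j$. The
factor $\zeta_jq-\zeta_i$ is not zero, because $\zeta_i^2\neq\zeta_j^2$. So the
product formula gives $h(p)\le h(q)+h(2)$, and by symmetry $|h(p)-h(q)|\le h(2)$.
Integrating (\ref{signs}), we obtain
\[
\int_Y\chi_i\chi_jW\dla=O\bigl(h(2)/l\bigr).
\]
If $l$ is large in terms of $J$, then the Gram matrix of $\chi_1,\dots,\chi_J$ in
$L^2(W\lambda)$ has operator norm at most $\|W\|_1+1$.

By (ii) there are finitely many continuous linear functionals $\Phi_{\nu}$ on $L^1$
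such that $\dist(F,\F)^2\le\sum_{\nu}\Phi_{\nu}(F)^2$ for all $F$. As $G\le W$, each
map $\psi\mapsto\Phi_{\nu}(\psi G)$ is a bounded functional on $L^2(W\lambda)$. The
bound on the Gram matrix now gives
\[
\sum_{j=1}^J\dist(\chi_jG,\F)^2\le C,
\]
with $C$ independent of $J$ and $l$. We choose $J>4C/\epsilon^2$, then $l$ large, and
then $j$ with $\dist(\chi_jG,\F)<\epsilon/2$. By (\ref{split}) we may take
$\alpha'=u_j^{1/l}$ and $\beta'=v_j^{1/l}$.
\end{proof}

\begin{lemma}\label{lem8}
If {\rm (ii)} holds, then every admissible form is zero.
\end{lemma}

\begin{proof}
Let $\Omega$ be admissible and let $\Lambda$ be the least constant in (c). If $D\in\D$
and $|D|\le\epsilon e$, then (a) and (c) give
\begin{equation}\label{err}
|\Omega(P,D)|\le\epsilon\Lambda h(2)I(P)\quad\text{for all } P\in\PP .
\end{equation}
If $P=f_{\beta_1}^++f_{\beta_2}^++f_{\beta_3}^+$, then by (b) and (c)
\[
\Omega(P,P)\le\Lambda\sum_{i\neq j}h(\beta_i)h(\beta_j)\le\tfrac23\Lambda I(P)^2 .
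\]
By Lemma \ref{lem2} and (\ref{err}), it follows that
\begin{equation}\label{four}
\Omega(f_{\ba},f_{\ba})\le\tfrac23\Lambda h(\ba)^2
\end{equation}
for every vector $\ba$ with four coordinates.

Let $\alpha,\beta$ be in $N^{\times}$, and let $\alpha',\beta'$ be as in Lemma
\ref{lem7}. Choose $\gamma$ in $N^{\times}$ with
$\|f_{\alpha'}^+-f_{\beta'}^+-f_{\gamma}\|_1<\epsilon$, and put
$\ba=(1,\alpha',\gamma,\gamma\beta')$. Then
$f_{\ba}=\max(f_{\alpha'}^+,f_{\beta'}^++f_{\gamma})$. Therefore, as $\epsilon\to0$,
\[
h(\ba)=\tfrac12\bigl(h(\alpha)+h(\beta)\bigr)+O(\epsilon),\qquad
\Omega(f_{\alpha'}^+,f_{\beta'}^+)\le\Omega(f_{\ba},f_{\ba}),
\]
where the inequality comes from (a). By (b) we have
$2\Omega(f_{\alpha}^+,f_{\beta}^+)=\Omega(S,S)$ with $S=f_{\alpha}^++f_{\beta}^+$, and
likewise for $\alpha',\beta'$. So (\ref{err}) shows that
$\Omega(f_{\alpha'}^+,f_{\beta'}^+)=\Omega(f_{\alpha}^+,f_{\beta}^+)+O(\epsilon)$. We
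apply (\ref{four}) and let $\epsilon\to0$, and we get
\[
\Omega(f_{\alpha}^+,f_{\beta}^+)\le\tfrac16\Lambda\bigl(h(\alpha)+h(\beta)\bigr)^2 .
\]
Now replace $\alpha$ by $\alpha^r$, divide by $r$, and take the infimum over positive
rational $r$. The result is
\[
\Omega(f_{\alpha}^+,f_{\beta}^+)\le\tfrac23\Lambda h(\alpha)h(\beta).
\]
By Lemma \ref{lem2} and (\ref{err}), condition (c) holds with the constant
$\frac23\Lambda$. Hence $\Lambda=0$, and $\Omega=0$.
\end{proof}

Theorem \ref{thm1} can now be deduced. Trivially (i) implies (ii). By Lemmas
\ref{lem4}, \ref{lem6} and \ref{lem8}, each of (i), (ii) and (iv) is equivalent to the
vanishing of all admissible forms.

Suppose that these conditions hold. Let $h'\le Ch$ be as in (iii), and let $I'$ be the
corresponding functional on $\D$. Lemma \ref{lem2} shows that $I'\le CI$ on $\PP$. By
Lemma \ref{lem5}, $I(D)\ge0$ implies $I'(D)\ge-C\epsilon$ for every $\epsilon>0$. The
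remark preceding that lemma shows that $I'$ is a multiple of $I$, and (iii) follows.

Conversely, assume (iii), and let $\Phi$ be a linear functional on $L^1$ of norm at
most $1$ which vanishes on $\F$. The functional $I+\Phi$ is positive, and it is given
by integration against the measure
\[
\lambda'(S)=\sup\bigl\{(I+\Phi)(1_{S'}):S'\subseteq S,\ \lambda(S')<\infty\bigr\}
\le2\lambda(S).
\]
Thus $\lambda'$ defines a product formula whose height satisfies $h'\le2h$, and so
$h'=ch$ for a constant $c$. Lemmas \ref{lem2} and \ref{lem1} give $I+\Phi=cI$ on
$L^1$. Hence $\Phi$ vanishes on $\X$, and (i) follows from the Hahn--Banach theorem.

\section{Proof of Theorem \ref{thm2}}

We are now in the arithmetic case, and $N$ is arbitrary. By Lemmas \ref{lem4} and
\ref{lem6} we need only deduce (iv) from (ii), and we may assume that $d\ge1$.

On $Y_{\infty}=\{y:\|2\|_y>1\}$ we have $\|\ \|_y=|\iota_y(\cdot)|^{\kappa(y)}$ for
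embeddings $\iota_y:N\to\C$. We replace $\|\ \|_y$ by $|\iota_y(\cdot)|$ there and
multiply the measure by $\kappa$. This changes $L^1$ by an isometry and preserves all
heights. After scaling we may also assume that $\lambda(Y_{\infty})=1$.

If $X\subseteq\bP^r_{\Z}$ is a model, then $y\mapsto\iota_y$ is a measurable map from
$Y_{\infty}$ to $X(\C)$ modulo conjugation, because the functions
$|\sum c_iz_i|^2/\sum|z_i|^2$ with $c_i\in\Z$ separate the points of that compact
space. Every divisor differs from an element of $\D$ by a continuous function on some
$X(\C)$. Hence $I$ is defined on all divisors. It is nonnegative on nef divisors $M$,
since $M+\epsilon A\succeq0$ by (\ref{siu}).

In the rest of this section all divisors have smooth metrics. In particular we give
$A$ the Green function $\log2+\frac12\sum\log(1+|x_j|^2)$, for which (\ref{dom})
remains valid. A smooth conjugation invariant function on $X(\C)$, such as a constant,
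is regarded as a Green function for the zero divisor.

\begin{lemma}\label{lem9}
There are nef divisors $M=M_{l,i}$, with $I(M)\le1$ and $M^n>0$, having the following
properties, where $\Lim$ denotes $\lim_l\lim_i$ along a nonprincipal ultrafilter. For
all divisors $D$ and $D'$ we have $\Lim M^{n-1}D/M^n=I(D)$, and
\[
\Omega(D,D')=\Lim M^{n-2}DD'/M^n
\]
is finite. The form $\Gamma(D,D')=I(D)I(D')-\Omega(D,D')$ is positive semidefinite,
and $0\le\Omega(P,Q)\le2I(P)I(Q)$ for nef $P$ and $Q$.
\end{lemma}

\begin{proof}
Define $I_l$ and $V_l$ by (\ref{max}), with the supremum now over all nef divisors.
For fixed $l$ let $M_i=M_{l,i}$ be a maximizing sequence. By (\ref{dom}), all $M_i$
are dominated by one multiple of $A$. The arithmetic Fujita theorem (\cite{Ch},
\cite{Yu2}) states that, if $\vol(D)>0$, then $\vol(D)$ is the supremum of $M^n$ over
ample divisors $M\preceq D$ on birational models. So
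$\vol(D)\le V_lI_l(D)^n$ for such $D$.

Any divisor $D$ is a difference $P-Q$ of nef divisors. For small rational $\tau>0$ we
apply (\ref{siu}) to $M_i+\tau P$ and $\tau Q$, and obtain
\[
M_i^n+n\tau M_i^{n-1}D+O(\tau^2)\le\vol(M_i+\tau D)\le V_l\bigl(1+\tau I_l(D)\bigr)^n,
\]
uniformly for large $i$. Letting $i\to\infty$ and then $\tau\to0$, we get
$\limsup M_i^{n-1}D\le V_lI_l(D)$. The same holds for $-D$, so
$M_i^{n-1}D/M_i^n\to I_l(D)$. This gives the first assertion. The others follow from
(\ref{hodge}) and (\ref{rev}) with $H=H_3=\dots=H_n=M$.
\end{proof}

Let $U$ be an effective divisor with Green function $g$, and let $P$ and $M$ be nef.
With integrals normalized in the same way as intersection numbers, we have
\begin{equation}\label{local}
M^{n-2}UP\ge\int_{X(\C)}g\,c_1(P)\wedge c_1(M)^{n-2}.
\end{equation}
If the underlying divisor of $U$ is zero, then equality holds for all $g$ and all
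divisors $P$.

\begin{lemma}\label{lem10}
Assume {\rm (ii)}. There are positive constants $c$ and $C$ with the following
property. Let $X\subseteq\bP^r_{\Z}$ be a model, let $B$ be a hyperplane section with
the Fubini--Study metric, and let $\epsilon>0$. Then on some model above $X$ there is
a smooth conjugation invariant function $w\ge0$ such that
\[
I(w)\ge c,\qquad\Gamma(w,w)\le C,\qquad\Omega(w,B)\le\epsilon .
\]
\end{lemma}

\begin{proof}
Let $Z\subseteq Y_{\infty}$ have positive measure. The restriction map $\E\to L^1(Z)$
is bounded and its image has finite co-dimension, so the image is closed. Choose $Z$
so that the annihilator of the image in $L^{\infty}(Z)$ has least dimension. A nonzero
$\varphi$ in this annihilator would have integral zero, as $f_2$ is constant on $Z$.
Then $\{\varphi>0\}$ would have positive measure and a smaller annihilator. So the
restriction map is onto. By the open mapping theorem there is a constant $C_0$ such
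that each $F$ in $L^1(Z)$ extends to an element of $\E$ of norm at most $C_0\|F\|_1$.
We will take $c=\lambda(Z)/2$ and $C=4(C_0+5)^2$.

Let $\omega$ be the Fubini--Study form and $\Delta(x,z)=|x\wedge z|/(|x||z|)$ the
chordal distance on $\bP^r(\C)$. For $0<\sigma\le1/2$ put
\[
\phi_{z,\sigma}(x)=\frac12\log\frac{\Delta(x,z)^2+\sigma^2}{1+\sigma^2},
\]
so that $-\log(2/\sigma)\le\phi_{z,\sigma}\le0$. In affine coordinates $\xi$ centered
at $z$, with $\omega=\frac12dd^c\log(1+|\xi|^2)$ and $a=\sigma^2/(1+\sigma^2)$, we have
\[
\omega+dd^c\phi_{z,\sigma}=\tfrac12dd^c\log(|\xi|^2+a)\ge a(|\xi|^2+a)^{-2}\omega .
\]
Thus this form is positive, and it is at least $\omega/(7\sigma^2)$ where
$\Delta(x,z)\le\sigma$.

We select a small $\sigma$, then a large integer $T\ge\max(3,2I(B))$, and we put
$\rho=\frac12\exp(-T)$. Partition $Z$ into measurable sets $Z_1,\dots,Z_s$ so that the
image of $Z_i$ in $\bP^r(\C)$ lies within distance $\rho$ of a pair
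$\{z_i,\bar z_i\}$. Define
\[
\ell_i=T^{-1}(\phi_{z_i,\rho}+\phi_{\bar z_i,\rho}),\qquad
P_i=2B+\phi_{z_i,\sigma}+\phi_{\bar z_i,\sigma}+2\log(2/\sigma).
\]
Then $-3\le\ell_i\le0$ everywhere, and $\ell_i\le-1$ on $Z_i$. The divisor $P_i$ is
nef, because it has semipositive curvature and exceeds $2B$ by a nonnegative function.
Also $I(P_i)\le2I(B)+2\log(2/\sigma)$.

We extend each $1_{Z_i}$ from $Z$ to an element of $\E$ and approximate it from $\F$.
This gives functions $u_i=m^{-1}f_{\alpha_i}$ with
\begin{equation}\label{ui}
\sum_i\|u_i\|_1\le C_0+\tfrac18,\qquad
\sum_i\int_Z|u_i-1_{Z_i}|\dla\le\tfrac18\lambda(Z).
\end{equation}
On replacing the $\alpha_i$ by powers, we can make $\eta=s/m$ as small as we wish, and
in particular at most $1/4$. Pass to a model above $X$ on which
$(1,\alpha_1,\dots,\alpha_s)$ and all the $(1,\alpha_i)$ define morphisms. Pulling
back Fubini--Study divisors and dividing by $m$, we obtain effective nef divisors $U$
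and $U_i$ with Green functions
\[
\frac1{2m}\log\Big(1+\sum_i|\alpha_i|^2\Big)\quad\text{and}\quad
g_i=\frac1{2m}\log\bigl(1+|\alpha_i|^2\bigr).
\]
By (\ref{ui}), both $I(U)$ and $\sum I(U_i)$ are at most $C_0+1$. We define
\[
w=\frac1{2m}\log\frac{1+\sum_i|\alpha_i|^2}{1+\sum_i|\alpha_i|^2\exp(2m\ell_i)} .
\]
This function is smooth, $0\le w\le3$, and $w$ differs by at most $\eta$ from
\[
w^*=\max_iu_i^+-\max_i(u_i+\ell_i)^+ .
\]

If each $u_i$ is replaced by $1_{Z_i}$, then $w^*$ becomes $1$ on $Z$. Hence
(\ref{ui}) gives
\[
I(w)\ge(1-\eta)\lambda(Z)-\tfrac14\lambda(Z)\ge c .
\]

Next put $Q=U+(2/T)B+3$. Locally the metric of $Q-w$ has a potential of the form
$(2m)^{-1}\log\sum\exp(2m\psi_i)$ with each $\psi_i$ plurisubharmonic, so its
curvature is semipositive. As $w\le3$, both $Q$ and $Q-w$ are nef. Since
$\Gamma(P,P)\le I(P)^2$ for nef $P$, we get
\[
\Gamma(w,w)^{1/2}\le I(Q)+I(Q-w)\le2(C_0+5).
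\]

Finally, we have $w^*\le\max_i\min(g_i,-\ell_i)$. At distance more than $\sigma$ from
$\{z_i,\bar z_i\}$ we have $-\ell_i\le2T^{-1}\log(2/\sigma)$, and at all other points
$\omega\le7\sigma^2c_1(P_i)$. Therefore
\[
w\,\omega\le\bigl(\eta+2T^{-1}\log(2/\sigma)\bigr)\omega+7\sigma^2\sum_ig_i\,c_1(P_i).
\]
By (\ref{local}) and Lemma \ref{lem9},
\begin{align*}
\Omega(w,B)&\le\bigl(\eta+2T^{-1}\log(2/\sigma)\bigr)\Omega(1,B)
 +7\sigma^2\sum_i\Omega(U_i,P_i)\\
&\le2I(B)\bigl(\eta+2T^{-1}\log(2/\sigma)\bigr)
 +28\sigma^2(C_0+1)\bigl(I(B)+\log(2/\sigma)\bigr).
\end{align*}
This is at most $\epsilon$ if $\sigma$, $T$ and $m$ are chosen suitably, in that
order.
\end{proof}

We assume (ii) and show that $\Omega(1,A)=0$. If $D$ is a divisor on the model $X$ of
Lemma \ref{lem10}, then $\pm c_1(D)\le C_D\,\omega$ on $X(\C)$ for some constant
$C_D$. So $|\Omega(w,D)|\le C_D\Omega(w,B)$ for all $w\ge0$. Given $J\ge1$, we can
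therefore choose $w_1,\dots,w_J$ successively so that $I(w_j)\ge c$ and
\[
-\Omega(w_j,w_j)\le C,\qquad|\Omega(w_j,A)|\le1/J,\qquad
|\Omega(w_j,w_i)|\le1/J\quad(i<j).
\]
Let $w$ be their average and put $D=w-I(w)$. Then $I(D)=0$. We have
$\Omega(1,1)=\Omega(1,w)=0$, because constants have zero curvature. Hence
\[
\Gamma(D,D)=-\Omega(w,w)\le(C+1)/J,\qquad
\Gamma(D,A)=I(w)\Omega(1,A)-\Omega(w,A).
\]
Cauchy's inequality for $\Gamma$ gives
\[
0\le c\,\Omega(1,A)\le J^{-1}+I(A)\bigl((C+1)/J\bigr)^{1/2},
\]
and so $\Omega(1,A)=0$.

In terms of normalized intersection numbers on generic fibres, we have shown that
\[
\Lim M_K^{d-1}A_K/M^n=\Omega(1,A)=0,\qquad\Lim M_K^d/M^n=I(1)=1 .
\]
Thus for every positive integer $\tau$ there is a nef divisor $M$ with $I(M)\le1$ and
$M_K^d>d\tau M_K^{d-1}A_K$. By Siu's inequality on $X_K$, the divisor $M-\tau A$ is
big there. After adding a small ample divisor we may assume that $M$ is ample and
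$I(M)\le2$. Lemma \ref{lem3} then gives (iv) with $\epsilon=2/\tau$, and Theorem
\ref{thm2} follows.

\section{Proof of Theorem \ref{thm3}, and examples}

By Theorems \ref{thm1} and \ref{thm2}, it is enough to show that (\ref{pol}) is
equivalent to (iv). We may assume that $d\ge1$, that $X$ is a model, and that
$I(D)=H_1\cdots H_d\cdot D$ on $\D$.

Suppose that (\ref{pol}) fails, say for $i=1$. Then
$\Omega(D,D')=DD'H_2\cdots H_d$ is admissible, by (\ref{pencil}) and by (\ref{rev})
with $H=H_1$. As $cA-H_1$ is big for large $c$, we have $c\,\Omega(A,E)\ge I(E)>0$. So
(iv) fails, by Lemma \ref{lem4}.

Suppose that (\ref{pol}) holds, and put $H=H_1+\dots+H_d$. Since $H^dE\ge I(E)>0$, the
nef divisor $H$ is big on $X_K$. Fix a rational $\tau>0$ such that $H-\tau A$ is big
on $X_K$. For each $\epsilon>0$ we can add a small ample divisor to $H$ so as to
obtain an ample $\Q$-divisor $M$ with $H_1\cdots H_d\cdot M\le\epsilon\tau$. The
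vector $\ba$ of Lemma \ref{lem3} then satisfies $h(\ba)\le\epsilon m$. This proves
(iv), and with it Theorem \ref{thm3}.

\medskip
We finish with the examples announced in the introduction. Let $k=\C$, let $X$ be a
smooth projective surface, and let $H$ be a nef $\R$-divisor with positive degree on
every curve. The curves of $X$, weighted by their degrees, give a proper set of
absolute values on $k(X)$ in the sense of \cite{AV}. For $N=\overline{k(X)}$, Theorem
\ref{thm3} shows that $\F$ is dense exactly when $H^2=0$. For $X=\bP^2$ the closure
therefore has infinite co-dimension. If $X$ is an abelian surface and $H$ spans an
irrational ray on the boundary of the nef cone, then $\F$ is dense, although only the
constants have height zero.

Next let $X=\bP^1\times\bP^1$ and $H=\mathcal O(1,1)$, but take $N=k(X)$. A divisor is
principal exactly when both of its degrees vanish, and both degrees are bounded
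functionals on $L^1$. So $\E$ has co-dimension one in $\X$. Thus (ii) does not imply
(i) in the geometric case if $N$ is not algebraically closed.

Finally we allow infinite transcendence degree. Start with
\[
N_0=\overline{\Q(t_1,t_2)},\qquad k_1=\overline{\Q(t_2)},\qquad k_2=\overline{\Q(t_1)},
\]
so that $t_i$ is a transcendence basis of $N_0/k_i$. Take independent indeterminates
$T_{\alpha}$ indexed by $\alpha$ in $N_0^{\times}$. Adjoin the $T_{\alpha}$ to $N_0$
and to $k_1$, adjoin the $\alpha/T_{\alpha}$ to $k_2$, and pass to algebraic closures.
Each $t_i$ is still a transcendence basis of the enlarged field over the enlarged
$k_i$. Repeating this countably often, we obtain algebraically closed fields $N$,
$k_1$ and $k_2$ with
\[
N=\overline{k_1(t_1)}=\overline{k_2(t_2)}\quad\text{and}\quad
N^{\times}=k_1^{\times}k_2^{\times}.
\]
Let $Y_i$ be the space of places of $N$ that are trivial on $k_i$, with the measure of
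\cite{AV}, and let $\F_i\subseteq\X_i$ be the corresponding spaces. By the case $d=0$
of Theorem \ref{thm1}, $\F_i$ is dense in $\X_i$. On the disjoint union
$Y=Y_1\cup Y_2$ we have $\F=\F_1\oplus\F_2$, because
$N^{\times}=k_1^{\times}k_2^{\times}$. Hence $\E=\X_1\oplus\X_2$ has co-dimension one
in $\X$, and again (ii) holds while (i) fails.

\end{document}
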